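\documentclass[pra,twocolumn,aps,floatfix,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Light scattering from the Bose glass in a bichromatic lattice at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study off-resonant light scattering from the ground state of the one-dimensional Bose-Hubbard model in a bichromatic lattice, with arbitrary tunneling and repulsion. We prove that localization forces the Bragg satellites to decay slowly. For all but a vanishing fraction of atom numbers, a localized gas scatters a weight of at least $n^{-1-o(1)}$ outside its $n$ strongest peaks, and this exponent is optimal. For a gapped insulator the same weight is $O(n^{-2})$. We also derive small-angle bounds which separate both insulators from the superfluid. The derivations use no expansion in any parameter.
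\end{abstract}

\maketitle

\section{Introduction}

A static potential can bring a quantum particle to rest through interference alone \cite{Anderson}. In a quasiperiodic chain this requires a finite modulation depth \cite{AA}, a threshold observed with ultracold atoms in bichromatic lattices \cite{Roati}. For repulsive bosons the localized state becomes the Bose glass, a compressible insulator which competes with the superfluid and with gapped Mott insulators \cite{GS,Fisher}. The bichromatic phase diagram has been mapped numerically \cite{Roscilde,Roux,Yao} and probed in experiment \cite{DErrico}.

Far-detuned light offers a way of identifying these phases without releasing the gas \cite{Mekhov,Lakomy,Weitenberg}. The scattered intensity has a classical component, set by the mean density, and a quantum component, set by its fluctuations. Jachymski and Idziaszek \cite{JI} evaluated both for finite bichromatic lattices at nonzero temperature. They treated two solvable limits, the ideal gas and the gas without tunneling, and saw the interference peaks proliferate at the localization transition. Kozlowski \textit{et al.} \cite{Kozlowski} included tunneling and interactions together. They separated the three phases numerically, on 35 sites, by the height and width of the quantum component.

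More is known for free fermions. Sakai \textit{et al.} found numerically that the mean charge in a long interval varies logarithmically when the Fermi level lies among localized states, while its variations are bounded in a gap \cite{Sakai,Xiang}. Jeon and Sakai classified the quantum fluctuations \cite{JS1}. They also derived the small-angle exponent from an \emph{assumed} power law for the density harmonics, and proved that the harmonics decay exponentially in a stable gap \cite{JS2}. Bosons on quasicrystalline tilings were analyzed from a similar viewpoint in Ref.~\cite{Hori}. To our knowledge, slow decay of the harmonics has not been derived for a gas with both tunneling and a finite interaction.

In this work we derive it for the Bose-Hubbard chain at zero temperature. The main results are two lower bounds on the classical component, Eqs.~\eqref{tail} and \eqref{trade}. They hold for any repulsion and have the optimal order. We complement them with bounds for the Mott insulator and the superfluid, so that the three phases are distinguished by scaling laws.

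Our method is to compare two copies of the gas with slightly different atom numbers. It adapts the loop representations of spin-$1/2$ models \cite{Toth,AN,Ueltschi} to soft-core bosons in the canonical ensemble. The relation between loop connections and the squared two-point function is known for the XY model \cite{HLRU}. The new step is to follow the open strands which carry the extra atoms.

The plan is as follows. Section II defines the model and its phases. Section III describes the statistics of the two copies. Section IV applies it to the scattered light, and Section V concludes. The detailed proofs are collected in six appendices.

\section{Bose-Hubbard model for a bichromatic lattice}

We place $N$ bosons on a ring of $M$ sites with the Hamiltonian
\begin{equation}
H=-J\sum_{\langle i,j\rangle}a_i^\dagger a_j+\frac U2\sum_j n_j(n_j-1)+\sum_j\varepsilon_jn_j ,
\label{H}
\end{equation}
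where $J>0$, $U\ge0$, and the first sum runs over ordered pairs of neighbors. The secondary lattice gives
\begin{equation}
\varepsilon_j=\Delta\cos[2\pi(\beta j+\theta)],\qquad \beta=p/M,
\label{eps}
\end{equation}
with $p$ and $M$ coprime. As in Ref.~\cite{JI}, we have in mind ratios of consecutive Fibonacci numbers. They satisfy \cite{Khinchin}
\begin{equation}
\|m\beta\|\ge\gamma/|m|\qquad(0<|m|<M),
\label{dio}
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer and $\gamma>0$ does not depend on $M$. We need Eqs.~\eqref{eps} and \eqref{dio} only for the upper bounds on the satellites. The lower bounds hold for arbitrary $\varepsilon_j$.

By the Perron-Frobenius theorem the ground state $\psi_N$ is unique and has positive Fock amplitudes. We write $\nu=N/M$, $\rho_j=\langle n_j\rangle$ and $G_{ij}=\langle a_i^\dagger a_j\rangle\ge0$. An overline denotes the average over lattice sites, and distances are measured along the ring. We define
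\begin{equation}
g(r)=\overline{G_{j,j+r}^{\,2}}\qquad(r\ne0).
\end{equation}

The phases are characterized in the usual way \cite{Fisher,Yao,RMP}, with constants independent of $M$.

A state is \emph{superfluid} if it has algebraic order,
\begin{equation}
G_{ij}\ge A(1+|i-j|)^{-\eta}\quad\text{for all }i,j,
\label{SF}
\end{equation}
with $A>0$ and $0\le\eta<1$.

A state is \emph{localized} if, for all $R\ge0$ and all $j$,
\begin{equation}
\sum_{|r|>R}g(r)\le Be^{-R/\xi},\qquad \rho_j\le\rho_*.
\label{loc}
\end{equation}
The first condition concerns only a spatial average, so rare coherent regions are allowed. The second is automatic for $U>0$ and bounded filling (Appendix~\ref{appF}). The \emph{Bose glass} is a localized phase which extends over a finite range of fillings.

Finally, in a \emph{Mott insulator} $\rho_j\le\rho_*$ and the gap in the $N$-atom sector is at least $E_g>0$, for every $\theta$. This includes the insulators at fractional filling.

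\section{Statistical properties at arbitrary interaction}

\subsection{Two copies of the gas}

Take two independent copies in their ground states, with $N$ and $N'=N+k$ atoms, $k\ge0$. Primes will refer to the second copy. We measure all occupation numbers, and assign the sign $+$ to each atom of the second copy and $-$ to each atom of the first.

In Appendix~\ref{appA} we show that the outcome can be generated from a random diagram. The diagram fixes the positions of the $2N+k$ atoms and divides them into \emph{loops} and exactly $k$ \emph{strands}. It has the following properties.

(i) The signs add up to $0$ on each loop and to $+1$ on each strand.

(ii) Given the diagram, the signs on the strands are fixed. Each loop has two opposite sign patterns, chosen independently with probability $1/2$.

(iii) Let $C_{ij}$, $i\ne j$, be the mean number of pairs of atoms, one at $i$ and one at $j$, which lie on the same loop or strand. Then
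\begin{equation}
C_{ij}\le2G_{ij}G'_{ij}.
\label{conn}
\end{equation}

We denote averages in this ensemble by $\E$. Let us write $n_j'-n_j=P_j+Z_j$, where $P_j$ and $Z_j$ are the sums of signs of the strand atoms and of the loop atoms at site $j$. By (i) and (ii),
\begin{equation}
\sum_jP_j=k,\qquad \E P_j=\rho_j'-\rho_j\equiv\delta\rho_j .
\end{equation}
The strands thus carry the entire change of the mean density.

\subsection{Correlations between sites}

Property (ii) makes $Z$ uncorrelated with $P$, so that
\begin{equation}
\Cov(n_i,n_j)+\Cov(n_i',n_j')=\Cov(P_i,P_j)+\E Z_iZ_j.
\label{split}
\end{equation}
Only atoms on a common loop contribute to the last term, hence $|\E Z_iZ_j|\le C_{ij}$ for $i\ne j$. Setting first $k=0$ and then taking any $k$, we obtain for $i\ne j$
\begin{align}
|\Cov(n_i,n_j)|&\le G_{ij}^2,\label{cov}\\
|\Cov(P_i,P_j)|&\le2\left(G_{ij}^2+G_{ij}'^2\right).\label{covP}
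\end{align}

The same diagrams give a bosonic version of Newman's Gaussian inequality \cite{Newman}, also proved in Appendix~\ref{appA}. We will use two of its cases,
\begin{align}
\langle a_i^\dagger a_j^\dagger a_la_m\rangle&\le G_{il}G_{jm}+G_{im}G_{jl},\label{gauss}\\
\langle (a_j^\dagger)^la_j^l\rangle&\le l!\,\rho_j^l .\label{mom}
\end{align}

\subsection{Distribution of the added atoms}

Let $d=k/M>0$. We look at the strands through a triangular window of integer half-width $\ell\le M/2$, centered at $x$:
\begin{equation}
Y_x=\sum_jf_{j-x}P_j,\qquad f_j=\max\{0,1-|j|/\ell\}.
\end{equation}
Since $\sum_jf_j=\ell$, we have $\overline{Y_x}=d\ell$ in every diagram. We also put
\begin{equation}
\tau(R)=\sum_{|r|>R}\left[g(r)+g'(r)\right].
\end{equation}

Choose a reference atom on each strand. By Eq.~\eqref{conn}, the mean number of strand atoms farther than $R$ from their reference atom is at most
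\begin{equation}
\sum_{i<j,\ |i-j|>R}C_{ij}\le\tfrac12M\tau(R).
\label{far}
\end{equation}
Take $R=\ell$. The near atoms of one strand lie in at most $4\ell$ windows altogether, and each far atom lies in at most $2\ell$. The probability that $Y_x\ne0$, averaged over $x$, is therefore at most $4d\ell+\ell\tau(\ell)$. The Cauchy-Schwarz inequality now gives
\begin{equation}
\overline{\E Y_x^2}\ge\frac{(d\ell)^2}{4d\ell+\ell\tau(\ell)} .
\label{window}
\end{equation}

For small $d\ell$ and short-ranged coherence this is much larger than $(d\ell)^2$, so the added atoms cannot be spread evenly. Equations~\eqref{cov} and \eqref{covP} limit the part of this unevenness which changes from shot to shot. The remainder must appear in the mean density.

\section{Probing the phases with light scattering}

\subsection{Classical and quantum components}

In a deep lattice the intensity scattered with momentum transfer $q$ is proportional to $\langle|\sum_je^{iqj}n_j|^2\rangle$, up to a Wannier form factor \cite{Mekhov,JI}. This is the sum of
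\begin{align}
F_{class}(q)&=\Big|\sum_je^{iqj}\rho_j\Big|^2,\\
F_{quant}(q)&=\sum_{i,j}e^{iq(i-j)}\Cov(n_i,n_j).
\end{align}
Here $q$ runs over the $M$ wave numbers of the ring. We write them as $q_m=2\pi m\beta$ with $-M/2<m\le M/2$, and call $W_m=F_{class}(q_m)/M^2$ the weight of the satellite of order $m$.

Our first observable is the \emph{tail} $\T(n)$, the sum of all $W_m$ except the $n$ largest. It measures how many peaks are needed to account for the coherent signal.

The second observable probes small angles, down to $q\sim1/L$:
\begin{align}
I_{class}(L)&=M^{-2}\sum_{q\ne0}w_L(q)F_{class}(q),\\
w_L(q)&=\min\{L^2,\sin^{-2}(q/2)\}.
\end{align}
We define $I_{quant}(L)$ in the same way from $F_{quant}$. For large $M$, a linear cusp of $F_{quant}$ at $q=0$ gives $I_{quant}\propto\ln L$, while a quadratic minimum gives a bounded value.

\subsection{Scattering from the localized gas}

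Our first main result is proved in Appendix~\ref{appB}.

\emph{For every $\alpha>0$ there is $n_0$, depending only on $\alpha$, $B$, $\xi$ and $\rho_*$, with the following property. Let $n\ge n_0$ and $M\ge n^{1+2\alpha}$. Among any $M$ consecutive atom numbers, all localized ground states, with at most $4Mn^{-\alpha}$ exceptions, satisfy}
\begin{equation}
\T(n)\ge n^{-1-3\alpha}.
\label{tail}
\end{equation}

The parameters of the Hamiltonian enter only through Eq.~\eqref{loc}. A Bose glass occupies a number of values of $N$ proportional to $M$, so the exceptions form a vanishing fraction of it as $n$ grows.

Since $\T(n)\le\sum_{|m|\ge n/2}W_m$, the sums $\sum_m|m|^{2s}W_m$ cannot stay bounded in the glass for any $s>1/2$. The density is thus a rough function of the local phase $\beta j+\theta$. This is a many-boson counterpart of Aubry's breaking of analyticity \cite{PA}.

The second main result needs no assumption about the phase. Define the coherence sum
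\begin{equation}
\C(L)=\sum_{r\ne0}\min\{|r|,L\}\,g(r).
\end{equation}

\emph{Let $L$ be a power of $2$ with $2\le L\le M/8$. For any $J>0$, $U\ge0$ and $\varepsilon_j$, among any $M$ consecutive atom numbers all but at most $2ML^{-1/5}$ satisfy}
\begin{equation}
2I_{class}(L)+\C(L)\ge c_0\log_2L,
\label{trade}
\end{equation}
\emph{where $c_0=1/13440$.}

The proof is in Appendix~\ref{appC}, and we have not tried to optimize $c_0$. At a typical filling the gas must therefore either keep its phase coherence or scatter strongly into small-angle satellites.

In a localized state $\C(L)\le B(1+\xi)$, so $I_{class}$ grows at least logarithmically. Exponential decay is not essential here, and any bound on $\sum_r|r|g(r)$ will do. Logarithmic growth is the behavior seen numerically for free fermions in Ref.~\cite{Sakai}, where it is called class II hyperuniformity. For sharp step profiles it goes back to the theory of irrational rotations \cite{Kesten,Oguz}.

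The quantum component behaves differently. For every $N$, Eq.~\eqref{cov} implies (Appendix~\ref{appC})
\begin{equation}
I_{quant}(L)\le4\,\C(L),
\label{quantup}
\end{equation}
so it stays bounded in a localized state.

\subsection{Scattering from the strongly interacting gas}

The orders in Eqs.~\eqref{tail} and \eqref{trade} cannot be improved. To see this, let $J\to0$ at fixed $M$, $U>0$ and $\Delta>0$, which is the strongly interacting limit of Ref.~\cite{JI}. For all but finitely many $\theta$ the ground state tends to a Fock state. Then $g(r)\to0$, and for every $N$
\begin{equation}
W_m\le\frac{(1+2\Delta/U)^2}{4m^2}\qquad(m\ne0).
\label{atomic}
\end{equation}
This gives $\T(n)=O(1/n)$ and $I_{class}(L)=O(\ln L)$, as shown in Appendix~\ref{appD}. Our lower bounds say that tunneling cannot smooth the density beyond these orders while the gas stays localized, except at rare fillings.

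\subsection{Scattering from the Mott insulator}

Some exceptional fillings must be allowed, because a gap does smooth the density. In Appendix~\ref{appD} we show that in a Mott insulator
\begin{equation}
\sum_mm^2W_m\le B_0\equiv\left(4\pi J\Delta\rho_*/E_g^2\right)^2 ,
\label{mott}
\end{equation}
and that, for all $n$ and $L$,
\begin{equation}
\T(n)\le\frac{4B_0}{n^2},\quad I_{class}\le\frac{B_0}{4\gamma^2},\quad I_{quant}\le\frac{4J\nu}{E_g}.
\label{mott2}
\end{equation}
For $\alpha<1/3$ and large $n$, the first bound is incompatible with Eq.~\eqref{tail}.

\subsection{Scattering from the superfluid}

It remains to separate the superfluid from both insulators. Following the idea of Pitaevskii and Stringari \cite{PS}, we use the uncertainty relation between atom number and phase. We iterate it over length scales in Appendix~\ref{appE}. If Eq.~\eqref{SF} holds, then for $2\le L\le M/8$
\begin{equation}
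I_{quant}(L)\ge c_\eta\ln L-c' .
\label{sf}
\end{equation}
Here $c_\eta>0$ depends only on $\eta$, and $c'$ only on $\eta$, $A$ and $\nu$. This agrees with the linear cusp expected of a Luttinger liquid \cite{RMP}, but the derivation does not assume that description. Table~\ref{tab} collects the bounds.

\begin{table}
\caption{Signatures of the three phases. The lower bounds for the Bose glass hold outside the exceptional sets specified in Sec.~IV\,B. A dash means that no bound is claimed.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Phase & $I_{quant}(L)$ & $I_{class}(L)$ & $\T(n)$\\
\hline
Superfluid & $\gtrsim\ln L$ & -- & --\\
Bose glass & bounded & $\gtrsim\ln L$ & $\ge n^{-1-o(1)}$\\
Mott insulator & bounded & bounded & $\lesssim n^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}

We have shown that scattered light distinguishes the three phases of bosons in a bichromatic lattice at any tunneling and repulsion. The quantum component separates the superfluid from the insulators. The classical component separates the Bose glass from the Mott insulator, because atoms added to a localized gas settle at fixed, sparse positions. The resulting tail of satellites has the optimal exponent, and it depends on the mean density alone.

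The results concern ground states and do not cover nonzero temperature. They identify each phase from its defining property and do not locate the phase boundaries. We also leave unclassified any gapless state which has neither a bounded coherence sum nor algebraic order with $\eta<1$, although Eq.~\eqref{trade} still applies to it.

\appendix

\section{Loop representation of two ground states}
\label{appA}

Let $a_j$ act on the copy with $N'$ atoms and $b_j$ on the copy with $N$ atoms. Put $\Phi=\psi_{N'}\otimes\psi_N$ and $\tilde n_j=a_j^\dagger a_j+b_j^\dagger b_j$. The sum of the two Hamiltonians is
\begin{align}
H_2={}&-J\sum_{\langle i,j\rangle}(a_i^\dagger a_j+b_i^\dagger b_j)-U\sum_ja_j^\dagger b_j^\dagger a_jb_j\nonumber\\
&+\sum_j\Big[\varepsilon_j\tilde n_j+\frac U2\tilde n_j(\tilde n_j-1)\Big].
\end{align}
With $S_{xy}^\dagger=a_x^\dagger b_y^\dagger+b_x^\dagger a_y^\dagger$, consider the states
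\begin{equation}
|\Gamma\rangle=a_{z_1}^\dagger\cdots a_{z_k}^\dagger\,S_{x_1y_1}^\dagger\cdots S_{x_Ny_N}^\dagger|0\rangle ,
\end{equation}
where sites may repeat. We call each $S^\dagger_{xy}$ a bond with ends at $x$ and $y$, and each $a_z^\dagger$ a free end.

\emph{Positivity.} Each $|\Gamma\rangle$ is an eigenstate of all $\tilde n_j$. The operator $a_i^\dagger a_j+b_i^\dagger b_j$ gives a sum of such states, in each of which one end has moved from $j$ to $i$. The operator $a_jb_j$ gives a sum over pairs of ends at $j$:
\begin{itemize}
\item two bonds $S^\dagger_{jx}S^\dagger_{jy}$ become $S^\dagger_{xy}$;
\item a free end and a bond, $a_j^\dagger S^\dagger_{jx}$, become $a_x^\dagger$;
\item a single bond $S^\dagger_{jj}$ becomes the number $2$;
\item two free ends give zero.
\end{itemize}
The factor $a_j^\dagger b_j^\dagger=S^\dagger_{jj}/2$ then restores the number of bonds.

For a large enough constant $E_*$, the operator $E_*-H_2$ is therefore positive definite in this sector and preserves the cone of nonnegative combinations of the $|\Gamma\rangle$. The cone is finitely generated, hence closed. Since $\langle\Phi|\Gamma\rangle>0$, the normalized vectors $(E_*-H_2)^l|\Gamma\rangle$ converge to $\Phi$ as $l\to\infty$. Thus
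\begin{equation}
\Phi=\sum_\Gamma c_\Gamma|\Gamma\rangle,\qquad c_\Gamma\ge0 .
\end{equation}

\emph{Diagrams.} We evaluate $\langle\Gamma'|\Gamma\rangle$ by Wick's theorem. Expanding the bonds assigns a color, $a$ or $b$, to every end. Free ends have color $a$, and the two ends of a bond have opposite colors. A contraction pairs every ket end with a bra end on the same site and of the same color. We call such a pair an atom.

A diagram consists of $\Gamma$, $\Gamma'$ and the pairing. Each of its admissible colorings gets the weight $c_\Gamma c_{\Gamma'}$. These weights sum to $\langle\Phi|\Phi\rangle=1$ and define our ensemble. Every colored term of $|\Gamma\rangle$ is a multiple of a Fock state, so the numbers of atoms of each color on the sites are distributed as in $\Phi$.

The bonds join the atoms into closed loops and open chains. Along each of them ket and bra bonds alternate, and so do the colors. A loop has equally many atoms of each color and two admissible colorings. An open chain starts and ends with color $a$. It therefore has one extra $a$ atom and a single coloring, and it joins a ket free end to a bra free end. These chains are the $k$ strands. Identifying $a$ with $+$ and $b$ with $-$ proves (i) and (ii).

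\emph{Connections.} For $i\ne j$ let $O_{ij}=a_i^\dagger b_i\,b_j^\dagger a_j$. Then $\langle\Phi|O_{ij}+O_{ji}|\Phi\rangle=2G_{ij}G_{ij}'$. The Wick expansion of this quantity runs over diagrams with one marked atom at $i$ and one at $j$. At each marked atom the ket and bra colors differ, in opposite ways at the two. All terms are nonnegative.

Take an admissible diagram and atoms at $i$ and $j$ on the same loop or strand. Fix a path of bonds between them. In any admissible coloring, exchange the colors on all bonds of this path. The ket and bra colors now differ exactly at the two chosen atoms. They differ in opposite ways, since the ket and the bra each still have $N'$ ends of color $a$. We have obtained a term of the marked expansion with the same weight. The map is injective, which proves Eq.~\eqref{conn}.

\emph{Gaussian inequality.} We show that
\begin{align}
&\langle a^\dagger_{i_0}\cdots a^\dagger_{i_l}a_{j_0}\cdots a_{j_l}\rangle\nonumber\\
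&\qquad\le\sum_{h=0}^lG_{i_0j_h}\Big\langle a^\dagger_{i_1}\cdots a^\dagger_{i_l}\prod_{h'\ne h}a_{j_{h'}}\Big\rangle .
\label{newman}
\end{align}
Take $k=0$. The left side is an expectation value in $\Phi$. The $h$th term on the right is the same expectation value with $a^\dagger_{i_0}$ and $a_{j_h}$ replaced by $b^\dagger_{i_0}$ and $b_{j_h}$.

In both expansions the operators absorb $l+1$ ket ends and $l+1$ bra ends, and the other ends are paired. Before coloring, the diagrams on the two sides are the same. They consist of loops and of $l+1$ chains between absorbed ends. A chain joining two ket ends, or two bra ends, has an odd number of bonds and forces opposite colors at its ends. A ket-bra chain forces equal colors.

Only diagrams in which all chains are of the ket-bra type contribute on the left. Each of them contributes the same amount to the term on the right in which $j_h$ is the partner of $i_0$. All other contributions are nonnegative, so Eq.~\eqref{newman} follows. The case $l=1$ is Eq.~\eqref{gauss}, and induction on a single site gives Eq.~\eqref{mom}.

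\section{Weight outside the strongest peaks}
\label{appB}

We begin with an estimate used here and in Appendix~\ref{appC}. If random variables $X_j$ have a fixed sum, then
\[
\Var\sum_jf_jX_j=-\tfrac12\sum_{i\ne j}\Cov(X_i,X_j)(f_i-f_j)^2 .
\]
The triangular window satisfies $\sum_j(f_{j+r}-f_j)^2\le2\min\{r^2/\ell,\ell\}$. Averaging over its position gives
\begin{align}
&\overline{\Var\sum\nolimits_jf_{j-x}X_j}\nonumber\\
&\qquad\le\sum_{r\ne0}\min\{r^2/\ell,\ell\}\,\overline{|\Cov(X_j,X_{j+r})|}.
\label{varf}
\end{align}

Now let $N<N'$ both be localized, with
\begin{equation}
n^{-1-2\alpha}\le d\le n^{-1-\alpha}.
\label{range}
\end{equation}
Put $\Lambda=\ln(1/d)$, $R=\lceil2\xi\Lambda\rceil$ and $\ell=\lceil\Lambda^4\rceil$. Below, $c$ denotes constants which depend only on $B$, $\xi$ and $\rho_*$, and $n$ is taken sufficiently large. Then $R\le\ell\le M/2$ and $\tau(\ell)\le\tau(R)\le2Bd^2\le d$.

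\emph{The strands are sparse.} By Eq.~\eqref{far}, the mean fraction of sites which carry a strand atom is at most $(2R+1)d+\tau(R)/2\le c\Lambda d$.

Equation~\eqref{mom} gives $\langle(1+z)^{n_j}\rangle\le2$ for $z=1/(2\rho_*)$, so $\E(1+z)^{\tilde n_j}\le4$. Values of $\tilde n_j$ above a suitable multiple of $\Lambda$ therefore contribute at most $d$ to $\E\tilde n_j^2$. Since $P_j$ is an integer and $|P_j|\le\tilde n_j$,
\begin{equation}
\overline{|\delta\rho_j|}\le\overline{\E P_j^2}\le c\Lambda^3d .
\label{sparse}
\end{equation}

\emph{The strands fluctuate little.} Apply Eq.~\eqref{varf} to $X_j=P_j$. For $|r|\le R$ we bound the averaged covariance by $\overline{\E P_j^2}$, and for $|r|>R$ we use Eq.~\eqref{covP}. This gives
\begin{equation}
\overline{\Var\,Y_x}\le c\Lambda^6d/\ell+4B\ell d^2\le d\ell/10 .
\end{equation}
On the other hand, Eq.~\eqref{window} gives $\overline{\E Y_x^2}\ge d\ell/5$. Hence $\overline{(\E Y_x)^2}\ge d\ell/10$. Using $(\E Y_x)^2\le\ell\sum_jf_{j-x}\delta\rho_j^2$, we find
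\begin{equation}
\overline{\delta\rho_j^2}\ge d/(10\ell).
\label{rough}
\end{equation}

\emph{Many peaks are needed.} By Parseval's identity, $\overline{\delta\rho_j^2}$ is the sum over $q$ of $|M^{-1}\sum_je^{iqj}\delta\rho_j|^2$. Single out the $n$ strongest peaks of each copy. By Eq.~\eqref{sparse}, each of these at most $2n$ terms is at most $c\Lambda^6d^2$. The other terms sum to at most $2\T(n)+2\T'(n)$. Since $nd\le n^{-\alpha}$, Eq.~\eqref{rough} yields
\begin{equation}
\T(n)+\T'(n)\ge\frac{d}{20\ell}-cn\Lambda^6d^2\ge\frac d{40\ell}\ge2n^{-1-3\alpha}.
\end{equation}
So two localized states which both violate Eq.~\eqref{tail} cannot have a filling difference in the range \eqref{range}.

\emph{Counting.} Cover the unit range of fillings by at most $2n^{1+\alpha}$ intervals of length $n^{-1-\alpha}$. Within one interval, any two exceptional fillings are closer than $n^{-1-2\alpha}$. Since $M\ge n^{1+2\alpha}$, there are at most $2Mn^{-1-2\alpha}$ of them. The total is at most $4Mn^{-\alpha}$, as claimed.

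\section{Scattering at small angles}
\label{appC}

Let $\hat f(q)=\sum_jf_je^{iqj}$ for the triangular window, and define
\begin{align}
V(\ell)&=M^{-2}\sum_{q\ne0}|\hat f(q)|^2F_{class}(q),\\
Q(\ell)&=\sum_{r\ne0}\min\{r^2/\ell,\ell\}\,g(r),
\end{align}
and $\Xi_N(\ell)=2V(\ell)+Q(\ell)$.

\emph{One scale.} Put $t=d\ell$ and $\Xi=\Xi_N(\ell)+\Xi_{N'}(\ell)$. Parseval's identity gives $\overline{(\E Y_x)^2}\le t^2+2V+2V'$. By Eq.~\eqref{split}, $\Var\,Y_x$ is at most the sum of the window variances of the two copies. Equations~\eqref{varf} and \eqref{cov} then give $\overline{\Var\,Y_x}\le Q+Q'$. Moreover $\ell\tau(\ell)\le Q+Q'$. Equation~\eqref{window} becomes
\begin{equation}
t^2+\Xi\ge\frac{t^2}{4t+\Xi}.
\end{equation}
If $t\le1/8$, then either $\Xi\ge t$ or $\Xi\ge t/5-t^2\ge t/14$. In particular,
\begin{equation}
\Xi\ge1/224\quad\text{whenever}\quad1/16\le t\le1/8 .
\label{pair}
\end{equation}

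\emph{All scales.} Let $L=2^K$. For $0\le h<K$, call $N$ \emph{dark} at level $h$ if $\Xi_N(2^h)<1/448$, and \emph{bright} otherwise.

Consider a half-open interval of fillings of length $2^{-h}/8$. By Eq.~\eqref{pair}, any two of its fillings which are dark at level $h$ are closer than $2^{-h}/16$. They all fit in one half-open interval of that length, which we call the dark child. The two halves of the original interval are its bright children.

Start from eight intervals of length $1/8$ which cover the $M$ atom numbers. Each $N$ follows a path of $K$ steps. It moves to the dark child when it is dark, and otherwise to the half which contains it. At most $8\binom Ki2^i$ paths have exactly $i$ bright steps. A final interval has length $1/(8L)$ and contains at most $M/(4L)$ atom numbers. The number of $N$ with at most $K/10$ bright levels is thus at most
\begin{equation}
\frac{2M}L\sum_{i\le K/10}\binom Ki2^i\le\frac{2M}L4^{K/10}\Big(\frac32\Big)^K\le2ML^{-1/5}.
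\end{equation}
Every other $N$ satisfies $\sum_h\Xi_N(2^h)\ge K/4480$.

With $s=|\sin(q/2)|$ we have $|\hat f(q)|\le\min\{\ell,1/(\ell s^2)\}$. Summing geometric series over $\ell=1,2,4,\dots,L/2$ gives
\begin{align*}
\sum_\ell|\hat f(q)|^2&\le\tfrac83w_L(q),\\
\sum_\ell\min\{r^2/\ell,\ell\}&\le3\min\{|r|,L\}.
\end{align*}
Hence $\sum_h\Xi_N(2^h)\le3(2I_{class}+\C)$, which proves Eq.~\eqref{trade}.

\emph{Quantum component.} Number conservation and Eq.~\eqref{cov} give
\begin{equation}
F_{quant}(q)\le M\sum_{r\ne0}g(r)(1-\cos qr).
\end{equation}
The quantity $M^{-1}\sum_{q\ne0}(1-\cos qr)w_L(q)$ is at most $2|r|$, by Parseval's identity for an interval of $|r|$ sites. It is also at most $4L$, because $s\ge|q|/\pi$ for $|q|\le\pi$. This proves Eq.~\eqref{quantup}.

\section{Upper bounds on the satellites}
\label{appD}

\emph{Mott insulator.} For real $f$ put $X=\sum_jf_j(n_j-\rho_j)$, and let $E_N$ be the ground-state energy. The $f$-sum rule reads
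\begin{equation}
\langle X(H-E_N)X\rangle=J\sum_jG_{j,j+1}(f_{j+1}-f_j)^2 .
\label{fsum}
\end{equation}
The left side is at least $E_g\langle X^2\rangle$. We add the cases $f_j=\cos qj$ and $f_j=\sin qj$, and use $\sum_jG_{j,j+1}\le N$. This gives $F_{quant}(q)\le4JNs^2/E_g$, and hence the last bound in Eq.~\eqref{mott2}.

The susceptibility $\chi_{ij}=-\partial\rho_i/\partial\varepsilon_j$ is a positive semidefinite matrix. By perturbation theory and Eq.~\eqref{fsum},
\begin{equation}
\sum_{i,j}f_i\chi_{ij}f_j=2\langle X(H-E_N)^{-1}X\rangle\le\frac{8J\rho_*}{E_g^2}\sum_jf_j^2 .
\end{equation}
Since $|\partial_\theta\varepsilon_j|\le2\pi\Delta$, we obtain $\overline{(\partial_\theta\rho_j)^2}\le16B_0$ for every $\theta$.

Changing $\theta$ by $1/M$ translates the potential by $j_0$ sites, where $pj_0\equiv1\pmod M$. Therefore
\begin{equation}
\sum_m4\sin^2\Big(\frac{\pi m}M\Big)W_m=\overline{(\rho_{j+j_0}-\rho_j)^2}\le\frac{16B_0}{M^2}.
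\end{equation}
Using $|\sin(\pi m/M)|\ge2|m|/M$ gives Eq.~\eqref{mott}. The first two bounds in Eq.~\eqref{mott2} follow from $\T(n)\le\sum_{|m|\ge n/2}W_m$ and from $w_L(q_m)\le m^2/(4\gamma^2)$.

\emph{Vanishing tunneling.} At $J=0$ the minimizing Fock state is unique unless some difference $\varepsilon_i-\varepsilon_j$ is a multiple of $U$. This excludes only finitely many $\theta$. In the minimizer, $n_j$ is a nonincreasing function of $\varepsilon_j$. Moving one atom cannot lower the energy, so $|n_i-n_j|\le1+2\Delta/U$.

Order the sites by $pj\bmod M$. The occupations then rise once and fall once around the circle, with total variation at most $2(1+2\Delta/U)$. Summation by parts gives Eq.~\eqref{atomic}, and $\T(n)=O(1/n)$ follows.

For $I_{class}$, group the orders into blocks $l\le|m|<2l$, where $l$ is a power of $2$. By Eq.~\eqref{dio}, the points $m\beta\bmod1$ with one sign of $m$ in a block are at least $\gamma/(2l)$ from each other and from zero. The sum of $w_L(q_m)$ over the block is thus $O(\min\{l^2,lL\})$. The block contributes $O(\min\{1,L/l\})$ to $I_{class}$, and the total is $O(\ln L)$.

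\section{Number fluctuations in the superfluid}
\label{appE}

For a probability vector $u$ let $a_u=\sum_ju_ja_j$ and $e(u)=\langle a_ua_u^\dagger\rangle$. Suppose that $u$ and $v$ have disjoint supports. Let $f$ equal $1$ on the first support and $0$ on the second, and let $\sigma^2$ be the variance of $X=\sum_jf_jn_j$. From $[X,a_u^\dagger a_v]=a_u^\dagger a_v$ we get
\begin{equation}
\langle a_u^\dagger a_v\rangle\le\sigma\left(\|a_u^\dagger a_v\psi_N\|+\|a_v^\dagger a_u\psi_N\|\right).
\end{equation}
By normal ordering, Eq.~\eqref{gauss} and the Cauchy-Schwarz inequality, each squared norm is at most $2e(u)e(v)$. Hence $\langle a_u^\dagger a_v\rangle\le\sqrt8\,\sigma\sqrt{e(u)e(v)}$.

Choose $\lambda\in(0,1)$ with $\lambda\sqrt{e(u)}=(1-\lambda)\sqrt{e(v)}$. Then
\begin{equation}
e\big(\lambda u+(1-\lambda)v\big)\le\tfrac12(1+\sqrt8\,\sigma)\sqrt{e(u)e(v)} .
\label{step}
\end{equation}

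Fix $\zeta\in(0,1]$ such that $\kappa=\ln2-\eta\ln(2+\zeta)>0$. Define $\ell_0=1$ and $\ell_{h+1}=2\ell_h+r_h$, with $r_h=\lceil\zeta\ell_h\rceil$. Then $\ell_h\le2(2+\zeta)^h$. Let $K$ be the largest index with $\ell_K\le L$, so that $K\ge\log_3(L/2)-1$.

Let $e_h(x)$ be the minimum of $e(u)$ over probability vectors supported in $[x,x+\ell_h)$. We apply Eq.~\eqref{step} to the minimizers at $x$ and at $x+\ell_h+r_h$. For $f$ we take the trapezoid which equals $1$ on the first interval and falls linearly to zero over $r_h$ steps on each side. Call the corresponding standard deviation $\sigma_h(x)$. Taking logarithms and averaging over $x$ gives
\begin{equation}
\overline{\ln e_{h+1}}\le\overline{\ln e_h}-\ln2+\sqrt8\;\overline{\sigma_h}.
\end{equation}
At the start, $\overline{\ln e_0}=\overline{\ln(1+\rho_x)}\le\ln(1+\nu)$. At the end, Eq.~\eqref{SF} gives $e_K(x)\ge A\ell_K^{-\eta}$. With $c_1=\max\{0,\ln[2^\eta(1+\nu)/A]\}$ we obtain
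\begin{equation}
\kappa K-c_1\le\sqrt8\sum_{h<K}\overline{\sigma_h}\le\Big(8K\sum_{h<K}\overline{\sigma_h^2}\Big)^{1/2}.
\end{equation}

Now $\overline{\sigma_h^2}=M^{-2}\sum_{q\ne0}|\hat f(q)|^2F_{quant}(q)$. The trapezoid is a convolution of two rectangular windows, so $|\hat f(q)|\le\min\{2\ell_h,1/(\zeta\ell_hs^2)\}$. Since $\ell_{h+1}\ge2\ell_h$, the squares of these bounds sum to at most $7\zeta^{-2}w_L(q)$. It follows that
\begin{equation}
I_{quant}(L)\ge\frac{\zeta^2}{56}\left(\kappa^2K-2\kappa c_1\right),
\end{equation}
which is Eq.~\eqref{sf}.

\section{Bound on the local density}
\label{appF}

Let $U>0$ and $|\varepsilon_j|\le\Delta$. Comparing the ground state with a Fock state whose occupations differ by at most one gives
\[
U\,\overline{\langle n_j(n_j-1)\rangle}\le U\nu^2+4(J+\Delta)\nu .
\]
We apply this to $\psi_{N-1}$, use $a_j^\dagger\psi_{N-1}$ as trial states for $E_N$, and sum over $j$. The result is
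\[
\mu\equiv E_N-E_{N-1}\le U(\nu+1)+4J+5\Delta .
\]
Next, $a_j\psi_N$ has energy at least $E_{N-1}$, so $\langle a_j^\dagger[a_j,H]\rangle\le\mu\rho_j$. At the site of largest density we have $G_{j,j\pm1}\le\rho_j$ and $\langle n_j(n_j-1)\rangle\ge\rho_j^2-\rho_j$. Hence $U(\rho_j-1)\le\mu+2J+\Delta$, and we may take
\begin{equation}
\rho_*=\nu+2+6(J+\Delta)/U .
\end{equation}

\end{document}
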